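\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\sH{{\sf H}}
\def\sE{{\sf E}}
\def\sF{{\sf F}}
\def\sI{{\sf I}}
\def\sJ{{\sf J}}
\def\sS{{\sf S}}
\def\sn{{\sf n}}
\def\bV{{\bf V}}
\def\bj{{\bf j}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\cU{{\cal U}}
\begin{document}
\title{First law and nonlinear mass formulas for\\ Einstein-Maxwell-dilaton-axion black holes\\ with struts and strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rod Smarr formulas of Einstein-Maxwell-dilaton-axion (EMDA) theory are completed in two directions. For any theory of massless scalars and Abelian vectors coupled to gravity, the first law is proved for aligned non-degenerate black holes with struts, Dirac strings and Misner strings, with net NUT charge and varying moduli allowed. For theories with a symmetric three-dimensional sigma model, the additive mass formula is shown to be the first term of a multiplicative one, with one matrix factor per rod. This gives quadratic mass formulas for each rod and for the whole rotating system. In EMDA theory it also gives algebraic equations for all surface gravities and strut forces. Solving them for two counter-rotating, oppositely charged black holes, we obtain the force and a Christodoulou-Ruffini formula in closed form, without constructing the metric.
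\end{abstract}

\section{Introduction}

The mechanics of an isolated black hole rests on three relations found in the early 1970s. They are Smarr's linear formula \cite{Smarr}, the differential first law \cite{BCH}, and the nonlinear formula of Christodoulou and Ruffini \cite{CR}, which gives the mass as a function of area, angular momentum and charge. The last contains the most information: the first law identifies its derivatives, and Smarr's formula then expresses its homogeneity.

For several black holes joined by struts, Dirac strings or Misner strings, the linear formula is well understood. Combining Tomimatsu's evaluation of Komar integrals \cite{Tom} with the rod structure \cite{Harmark}, Cl\'ement and Gal'tsov \cite{CG19} assigned a mass to each rod of an electrovacuum solution. Gal'tsov, Cl\'ement and Bogush \cite{GCB} did the same in Einstein-Maxwell-dilaton-axion (EMDA) theory, with the result
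\be\label{smarr}
M=\sum_n M_n,\qquad M_n=\tfrac12L_n+2\Omega_nJ_n+\Phi_nQ_n ,
\ee
which was later extended to general ungauged supergravity \cite{BCG}. These identities contain no scalar charges, and they leave the rod parameters otherwise unrelated.

The first law was checked on explicit families with struts \cite{HKKR,KZ,GLS} and with Misner strings \cite{BGK,Cl20}. Its general Einstein-Maxwell form was formulated in Ref.~\cite{CG23} and supported by a scaling argument. Han, Khuri, Weinstein and Xiong \cite{HKWX} observed that scaling tests only one direction in parameter space. Under stated regularity hypotheses, they proved the law in Einstein-Maxwell theory for electrically charged black holes, degenerate or not, with purely conical struts. Magnetic charges, Misner strings and scalar fields lie outside their theorem. First laws for Riemannian vacuum metrics with rods are used in Refs.~\cite{ADN,Aks}.

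A quadratic mass formula for a non-rotating horizon was derived by Heusler \cite{Heusler} in EMDA theory, and by Breitenlohner and Maison \cite{BM98} in the symmetric models of Ref.~\cite{BMG}. For one rotating black hole such a formula is known from the explicit solution \cite{CC}. For several black holes, the closest work is that of Varzugin \cite{Var}, who integrated the vacuum linear system along the axis, obtained an ordered product of matrices, and computed the forces from it. This method, also developed in Ref.~\cite{NM}, has been applied to electrovacuum \cite{VC,Hennig} and to five-dimensional vacuum \cite{LT,Mono}. We borrow its central idea.

Here we obtain the following results.
\begin{enumerate}
\item The first law (\ref{first}) holds for every rod structure of the kind defined in Sec.~3, in every theory considered in Ref.~\cite{BCG}. This proves the law proposed in Ref.~\cite{CG23} for non-degenerate rods, and extends it to scalar fields with varying asymptotic values.
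\item In every symmetric model the sum in (\ref{smarr}) is the first term of the product formula (\ref{product}). The quadratic formulas (\ref{quadrod}) and (\ref{quadtot}) follow, for any number of rotating constituents.
\item In EMDA theory all surface gravities and strut forces are given by the eigenvalue equations (\ref{eigen}). For a counter-rotating dihole they lead to the force (\ref{force}) and to the Christodoulou-Ruffini formula (\ref{CRd}).
\end{enumerate}
The main tool for the last two is a form of the linear system which is common to all symmetric models and stays bounded across ergosurfaces and at the ends of the rods. As in Ref.~\cite{GCB}, the formulas are statements about any solution with the assumed regularity. We do not prove the existence of new solutions.

\section{Stationary axisymmetric fields}

Consider the action
\be\label{action}
S=\frac1{16\pi}\int\left(R-\cG_{AB}\partial_\mu\phi^A\partial^\mu\phi^B-K_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-H_{IJ}F^I_{\mu\nu}\tilde F^{J\mu\nu}\right)\sqrt{-g}\,d^4x ,
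\ee
where the symmetric matrices $\cG$, $K$, $H$ depend on the scalars and $K>0$. EMDA theory has one vector field and
\[
\cG=2d\phi^2+\tfrac12e^{4\phi}d\kappa^2,\qquad K=e^{-2\phi},\qquad H=\kappa .
\]
Sums over $I$ will be implicit. We use Weyl coordinates, with $x^a=(t,\varphi)$, $A=A_adx^a$, $\det\gamma=-\rho^2$, and all fields depending on $(\rho,z)$ only:
\be
ds^2=\gamma_{ab}dx^adx^b+e^{2\nu}(d\rho^2+dz^2),\qquad
\gamma_{ab}dx^adx^b=-f(dt-\omega d\varphi)^2+\frac{\rho^2}f d\varphi^2 .
\ee
Put $k=\nu+\frac12\ln|f|$, $j=\gamma^{-1}d\gamma$, $*d\rho=dz$, $*dz=-d\rho$ and $\epsilon^{t\varphi}=1$.

The Maxwell equations provide dual potentials $B_a$ through
\[
\epsilon^{ab}dB_b=\rho\gamma^{ab}K*dA_b+\epsilon^{ab}H\,dA_b .
\]
The pairs $V_a=(A_a,B_a)$ take values in a symplectic space $\mathbb V$ and satisfy
\be\label{sd}
\rho\gamma^{ab}\cN*dV_b=\epsilon^{ab}\varepsilon\,dV_b,\qquad
\cN=\begin{pmatrix}K+HK^{-1}H&-HK^{-1}\\-K^{-1}H&K^{-1}\end{pmatrix},\qquad
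\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\ee
We write $\langle X,Y\rangle=X^T\varepsilon Y$. Given (\ref{sd}), the scalar equations and the $ab$ Einstein equations are the Euler-Lagrange equations, with $\rho$ treated as a given function, of the two-form
\be
{\cal E}=\rho\left[\tfrac14\tr(j\wedge*j)+\cG_{AB}d\phi^A\wedge*d\phi^B+\gamma^{ab}dV_a^T\wedge\cN*dV_b\right].
\ee
In particular,
\be\label{ein}
d(\rho*j^a{}_b)=-2\epsilon^{ac}\langle dV_b\wedge dV_c\rangle .
\ee
The last term of $\cal E$ vanishes by (\ref{sd}), since $\langle dV_a\wedge dV_b\rangle$ is symmetric in $a,b$. The trace equation $R=\cG_{AB}\partial\phi^A\cdot\partial\phi^B$ therefore reads
\be\label{trace}
{\cal E}=\rho^{-1}d\rho\wedge dz-2\rho\,d*d\nu .
\ee
For a variation $\delta$ within solutions, taken at fixed coordinates, one has $\delta{\cal E}=d\Xi$ with
\be\label{Xi}
\Xi=\tfrac12\rho\tr(\gamma^{-1}\delta\gamma*j)+2\rho\,\cG_{AB}\delta\phi^A*d\phi^B+2\epsilon^{ab}\langle\delta V_a,dV_b\rangle .
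\ee

The electric and magnetic potentials of Ref.~\cite{GCB} are $Z=(v,u)=\sqrt2\,V_t$. The twist potential $\chi$, which exists by (\ref{ein}), is defined by
\be
\Theta\equiv\rho*j^\varphi{}_t=f^2\rho^{-1}*d\omega=d\chi+\langle Z,dZ\rangle .
\ee

\section{Rod structure}

Let the fields be smooth for $\rho>0$. Turning points $z_1<\dots<z_s$ divide the axis into rods $[z_n,z_{n+1}]$, $n=0,\dots,s$, with $z_0=-\infty$ and $z_{s+1}=+\infty$. Each rod has a length $L_n$ and a constant direction $\ell_n$, and adjacent directions are independent. The increment of a function $h$ along rod $n$ is denoted by $[h]_n$. Our regularity assumptions are those of a smooth axis or a non-degenerate horizon, except that no condition is put on the periods of the Killing orbits.

(i) Near an interior point of a rod, in a constant basis whose first vector is $\ell_n$,
\be\label{rodreg}
\gamma=\begin{pmatrix}\rho^2g_1&\rho^2g_{12}\\ \rho^2g_{12}&g_2\end{pmatrix},\qquad V_a\ell_n^a={\rm const}+O(\rho^2).
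\ee
Here $g_1g_2\ne0$, and $g_1,g_2,g_{12},\nu,\phi,V_a$ are smooth in $(\rho^2,z)$.

(ii) Near $z_n$, let $r_n$ be the coordinate distance from this point and $\mu_\pm=r_n\pm(z-z_n)$. In the basis $(\ell_{n-1},\ell_n)$,
\be\label{corner}
\gamma=\begin{pmatrix}\mu_+h_1&\rho^2h_{12}\\ \rho^2h_{12}&\mu_-h_2\end{pmatrix},\qquad e^{2\nu}=\frac{h_0}{\mu_++\mu_-}.
\ee
Here $h_0h_1h_2\ne0$, and $h_0,h_1,h_2,h_{12},\phi,V_a$ are smooth in $(\mu_+,\mu_-)$.

(iii) At infinity, in polar coordinates $(r,\theta)$,
\be\label{inf}
\begin{gathered}
f=1-\frac{2M}r+O(r^{-2}),\qquad \phi=\phi_\infty+\frac\Sigma r+O(r^{-2}),\qquad V_t=\frac{V_t^{(1)}}r+O(r^{-2}),\\
k=O(r^{-2}),\qquad \omega={\rm const}-2N\cos\theta+\sin^2\theta\,O(r^{-1}),\qquad V_\varphi={\rm const}-\Gamma\cos\theta+O(r^{-1}).
\end{gathered}
\ee
These expansions may be differentiated with respect to $\ln r$ and $\cos\theta$. The constant $N$ is the NUT charge and $\Gamma=(P,Q)$. It follows that $V_t^{(1)}=-\varepsilon\cN_\infty\Gamma$, and that we may take $\chi=-2N/r+O(r^{-2})$.

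For a family of solutions, (i)--(iii) are assumed to hold smoothly in the parameter, with $s$ fixed.

On a rod, (\ref{rodreg}) gives
\be\label{lam}
\rho*j^a{}_b\to2\ell^a\lambda_b(z)\,dz,\qquad \lambda_a\ell^a=1 ,
\ee
and the surface gravity $|g_1e^{-2\nu}|^{1/2}$ of $\ell$ is constant \cite{Harmark,BCG}. Two normalizations will be used:
\begin{itemize}
\item[(a)] $\ell=\partial_t+\Omega_n\partial_\varphi$. The surface gravity is $\varkappa_n$, the area is $\cA_n=2\pi L_n/\varkappa_n$, and $A_a\ell^a=-\Phi_n$.
\item[(b)] $\ell=\omega_n\partial_t+\partial_\varphi$. The surface gravity is $e^{-k_n}$, and $A_a\ell^a=2p_n$ defines the Dirac flux.
\end{itemize}
When both apply, $\omega_n=1/\Omega_n$ and $\varkappa_n=|\Omega_n|e^{-k_n}$. A strut has $\omega_n=0$ and exerts the force ${\cal F}_n=(e^{-k_n}-1)/4$. A spacelike rod with $\omega_n\neq0$ is a Misner string. The two infinite rods are of type (b), with $k_0=k_s=0$.

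Near a turning point, (\ref{corner}) shows that $\rho j$, $d\phi$ and $dV_a$ are bounded. Hence $\phi$, $V_a$ and $\chi$ are continuous there. The values of $Z$ and $\chi$ at $z_n$ are denoted by $Z_n$ and $\chi_n$. If both adjacent rods are of type (b), we attach to this point the NUT charge
\be
N_n=\tfrac14(\omega_{n-1}-\omega_n).
\ee

\section{Komar charges}

In this notation the dressed rod charges of Refs.~\cite{GCB,BCG} are
\be
\begin{gathered}
M_n=\frac14\int_n\left[\rho*j^t{}_t+2A_tdB_\varphi+2A_\varphi dB_t\right],\qquad
J_n=-\frac18\int_n\left[\rho*j^t{}_\varphi+4A_\varphi dB_\varphi\right],\\
\Gamma_n=(P_n,Q_n)=-\tfrac12[V_\varphi]_n .
\end{gathered}
\ee
The integrands are closed by (\ref{ein}) and bounded at the turning points. Since $\rho*j^t{}_t=\rho*d\ln f+\omega\Theta$, the first one has flux $4M$ through a large semicircle, so $M=\sum M_n$. On a finite rod of type (a), Eq.~(\ref{lam}) gives
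\be\label{Jn}
J_n=-\frac14\int_n\lambda_\varphi dz-\frac12\int_nA_\varphi dB_\varphi
\ee
and the Smarr formula (\ref{smarr}). On a rod of type (b), finite or not, it gives
\be\label{Mb}
M_n=2\omega_nY_n+p_n\Psi_n,\qquad \Psi_n=[B_t]_n,\qquad
Y_n=\frac14\int_n\lambda_tdz-\frac12\int_nA_tdB_t=\frac18[\chi-2A_tB_t]_n .
\ee

We shall also need a gauge and duality invariant angular momentum. With $x=V_\varphi-V_\varphi(z_n)$, it is
\be\label{Jhat}
\hat J_n=-\frac14\int_n\big(\lambda_\varphi dz+\langle x,dx\rangle\big)=J_n-\frac12\big(A_\varphi(z_n)+A_\varphi(z_{n+1})\big)Q_n .
\ee
For two turning points put
\[
\chi_{mn}=\chi_n-\chi_m+\langle Z_m,Z_n\rangle .
\]
Then $\chi_{n,n+1}=\int_n(\Theta-\langle Z-Z_n,dZ\rangle)$. On a rod of type (a) we have $\Theta=2\Omega_n(1-\Omega_n\lambda_\varphi)dz$ and $Z-Z_n=-\sqrt2\,\Omega_nx$. Therefore
\be\label{incr}
[Z]_n=2\sqrt2\,\Omega_n\Gamma_n,\qquad \chi_{n,n+1}=4\Omega_n\left(\tfrac12L_n+2\Omega_n\hat J_n\right).
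\ee

\section{The first law}

Varying (\ref{trace}) and comparing with $\delta{\cal E}=d\Xi$, we find that the one-form
\be
\Upsilon=2\delta\nu\,dz-2\rho*d\delta\nu-\Xi
\ee
is closed. It plays the role of the Iyer-Wald form \cite{IW}. Its integral along the axis, indented by small semicircles at the turning points, equals its integral along a large semicircle, both taken from south to north. The rod directions and the positions of the turning points are allowed to vary, so each part of the contour must be examined.

{\it Infinity.} In terms of $f$, $\omega$ and $k$,
\begin{align*}
\Upsilon={}&2\delta k\,dz-2\rho*d\delta k+\rho*d\delta\ln f-\rho f^{-2}\delta f*df+\delta\omega\,\Theta\\
&-2\rho\,\cG_{AB}\delta\phi^A*d\phi^B-2\epsilon^{ab}\langle\delta V_a,dV_b\rangle .
\end{align*}
By (\ref{inf}), only the third term and the scalar term survive, and
\be\label{Uinf}
\int_\infty\Upsilon=4\delta M+4\cG_{AB}\Sigma^A\delta\phi_\infty^B .
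\ee

{\it Turning points.} Let $T$ be a matrix whose columns form an adapted basis. Put $\gamma'=T^T\gamma T$ and $j'=\gamma'^{-1}d\gamma'$. Then
\be\label{basis}
\tr(\gamma^{-1}\delta\gamma\,j)=\tr(\gamma'^{-1}\delta\gamma'j')-2\tr(\delta T\,T^{-1}j).
\ee
Near $z_n$ write $\delta=\tilde\delta-\delta z_n\partial_z$, where $\tilde\delta$ is taken at fixed $\mu_\pm$. Since $\partial_z\mu_\pm=\pm\mu_\pm/r_n$, Eq.~(\ref{corner}) gives
\[
\gamma'^{-1}\tilde\delta\gamma'=O(1),\qquad j'_z=r_n^{-1}\diag(1,-1)+O(1),\qquad j'_{r_n}=r_n^{-1}\diag(1,1)+O(1).
\]
The term of order $r_n^{-2}$ in the radial component of (\ref{basis}) is thus proportional to $\tr\diag(1,-1)=0$. It follows that the integral of $\Xi$ over a small semicircle is $O(r_n)$.

Next, $\delta\nu=\delta z_n\cos\theta_n/2r_n+O(1)$, where $\theta_n$ is the polar angle about $z_n$. The other two terms of $\Upsilon$ therefore tend to $2\delta z_n\int_0^\pi\cos\theta_n\sin\theta_n\,d\theta_n=0$. The turning points contribute nothing.

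{\it Rods.} By (\ref{rodreg}), (\ref{lam}) and (\ref{basis}),
\[
\tfrac12\rho\tr(\gamma^{-1}\delta\gamma*j)\to\left(\delta g_1/g_1-2\lambda_a\delta\ell^a\right)dz .
\]
The scalar term and $\rho*d\delta\nu$ vanish on the rod. Hence
\be
\Upsilon\to\left(-\delta\ln|g_1e^{-2\nu}|+2\lambda_a\delta\ell^a\right)dz-2\epsilon^{ab}\langle\delta V_a,dV_b\rangle .
\ee
An integration by parts gives
\[
\int_n\epsilon^{ab}\langle\delta V_a,dV_b\rangle=2\int_n\epsilon^{ab}\delta A_a\,dB_b-\delta\int_n\epsilon^{ab}A_adB_b+\big[\epsilon^{ab}A_a\tilde\delta B_b\big]_n ,
\]
where $\tilde\delta B_b$ is the variation of the value at the moving endpoint. The last term cancels between adjacent rods and vanishes at infinity. We write $\simeq$ for equality up to this term.

On a finite rod of type (a),
\[
\epsilon^{ab}A_adB_b=-\Phi_ndB_\varphi,\qquad \epsilon^{ab}\delta A_adB_b=-(\delta\Phi_n+A_\varphi\delta\Omega_n)dB_\varphi .
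\]
Using (\ref{Jn}), and then the variation of (\ref{smarr}), we get
\[
\int_n\Upsilon\simeq-2L_n\delta\ln\varkappa_n-8J_n\delta\Omega_n-4Q_n\delta\Phi_n+4\Phi_n\delta Q_n=8W_n-4\delta M_n ,
\]
where
\be\label{Wa}
W_n=\frac{\varkappa_n}{8\pi}\delta\cA_n+\Omega_n\delta J_n+\Phi_n\delta Q_n .
\ee

On a rod of type (b),
\[
\epsilon^{ab}A_adB_b=-2p_ndB_t,\qquad \epsilon^{ab}\delta A_adB_b=-(2\delta p_n-A_t\delta\omega_n)dB_t .
\]
Using (\ref{Mb}), we get
\[
\int_n\Upsilon\simeq2L_n\delta k_n+8Y_n\delta\omega_n+4\Psi_n\delta p_n-4p_n\delta\Psi_n=8W_n-4\delta M_n ,
\]
where now
\be\label{Wb}
W_n=\tfrac14L_n\delta k_n+\omega_n\delta Y_n+2Y_n\delta\omega_n+\Psi_n\delta p_n .
\ee
The first term is absent on the infinite rods, where $k_n=0$ throughout the family. Expressions (\ref{Wa}) and (\ref{Wb}) agree when both apply, since they evaluate the same integral.

Summing over the rods and equating the result to (\ref{Uinf}), we obtain the first law
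\be\label{first}
\boxed{\ \delta M=\sum_{n=0}^sW_n-\frac12\cG_{AB}\Sigma^A\delta\phi^B_\infty\ }
\ee
for every theory (\ref{action}) and every variation obeying (i)--(iii). Horizons and finite Misner strings contribute (\ref{Wa}). A rod that remains a strut contributes $\Psi_n\delta p_n-L_ne^{k_n}\delta{\cal F}_n$. These are the terms proposed in Ref.~\cite{CG23}. An infinite Misner string contributes $\Omega_n\delta\tilde J_n+\Phi_n\delta Q_n$, where $\tilde J_n=\omega_n^2Y_n+\omega_np_n\Psi_n$ is the regularized angular momentum of Ref.~\cite{GCB}. The scalar term is the one found for a single black hole in Ref.~\cite{GKK}.

The individual terms of (\ref{first}) depend on the duality frame, but the law itself does not. Suppose that no $\Omega_n$ vanishes, so that all rods are of type (b). Then
\[
\delta M_n-W_n=\omega_n\delta Y_n+p_n\delta\Psi_n-\tfrac14L_n\delta k_n ,
\]
and continuity of $A_a$ gives $p_{n-1}-p_n=2N_nA_t(z_n)$. Summation by parts turns (\ref{Mb}) and (\ref{first}) into
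\be\label{firstinv}
M=\sum_{n=1}^sN_n\chi_n,\qquad
\sum_{n=1}^sN_n\big(\delta\chi_n+\langle Z_n,\delta Z_n\rangle\big)=\frac12\sum_{n=1}^{s-1}L_n\delta k_n-\cG_{AB}\Sigma^A\delta\phi^B_\infty .
\ee
This form is symplectic invariant and needs no regularization. As in the nut decomposition of Gibbons and Hawking \cite{GH}, the mass is carried by the turning points.

\section{Multiplicative mass formula}

From now on the theory is a symmetric model \cite{BMG}, and the symplectic frame is chosen so that $\cN_\infty=1$. We use the following structure of these models. The scalars parametrize the symmetric space of matrices $\cN$, with $\ln\cN$ in a Lie algebra $\mathfrak g_4\subset\mathfrak{sp}(\mathbb V)$ which is closed under transposition. The three-dimensional symmetry algebra is
\[
\mathfrak g=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak g_4\oplus\mathfrak m,\qquad \mathfrak m={\rm Hom}(\mathbb R^2,\mathbb V),\qquad [\mathfrak m,\mathfrak m]\subset\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak g_4 .
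\]
Here $\mathbb R^2$ is the space of Killing vectors, and $[h_2+h_4,{\bf X}]=h_4{\bf X}-{\bf X}h_2$ for ${\bf X}=(X_t,X_\varphi)\in\mathfrak m$. The three summands are orthogonal for a non-degenerate invariant form $\Tr$. This form is the ordinary trace form on $\mathfrak{sl}(2,\mathbb R)$, is invariant under transposition on $\mathfrak g_4$, and satisfies
\be\label{Tr}
\cG=\tfrac14\Tr(\cN^{-1}d\cN)^2,\qquad \Tr({\bf X}{\bf Y})=2\epsilon^{ab}\langle X_a,Y_b\rangle .
\ee
Einstein-Maxwell, EMDA and $N=8$ supergravity correspond to $\mathfrak{su}(2,1)$, $\mathfrak{sp}(4,\mathbb R)$ and $\mathfrak e_{8(8)}$. Exponentials are taken in a faithful matrix representation.

Introduce
\[
\sH=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad \sE=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \sF=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad X_+=(X,0),\quad X_-=(0,X).
\]
The eigenvalues of ${\rm ad}\,\sH$ on $\sE,X_+,X_-,\sF$ are $2,1,-1,-2$. Invariance of $\Tr$ gives
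\be
[X_+,\sF]=X_-,\qquad [X_+,Y_+]=2\langle X,Y\rangle\sE,\qquad [X_-,Y_-]=-2\langle X,Y\rangle\sF .
\ee

Put $\bV=(V_t,V_\varphi)$ and $\bj=(j-d\ln\rho)+\cN^{-1}d\cN$, so that $d\bj+\bj\wedge\bj=0$. The form $\cal E$ is invariant under every $h\in\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak g_4$. For this variation (\ref{Xi}) becomes $\Tr h([\bV,d\bV]-\rho*\bj)$, which must then be closed. Together with the exterior derivative of (\ref{sd}), this gives
\be\label{eqs}
d(\rho*\bj)=[d\bV\wedge d\bV],\qquad d*d\bV+[\bj\wedge*d\bV]=0 .
\ee

Fix a point $w$ inside a rod of type (b), and set $w-z=r_w\cos\vartheta$, $\rho=r_w\sin\vartheta$. On one-forms, $e^{\vartheta*}=\cos\vartheta+\sin\vartheta\,*$ is a rotation. Let $\Pi_\pm=\frac12(1\pm e^{\vartheta*})$, and consider the linear system
\be\label{lax}
d\cU=\cU\cL,\qquad \cL=\Pi_-\bj+r_w^{-1/2}e^{\vartheta*/2}d\bV .
\ee
To compute its curvature we use three facts:
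\begin{gather*}
\Pi_-=-\sin(\vartheta/2)*e^{\vartheta*/2},\qquad d\cos\vartheta=\rho*d(1/r_w),\\
d\big(r_w^{-1/2}\cos(\vartheta/2)\big)=*d\big(r_w^{-1/2}\sin(\vartheta/2)\big).
\end{gather*}
Since a common rotation preserves wedge products, they give
\[
d\cL+\cL\wedge\cL=-\frac{d(\rho*\bj)-[d\bV\wedge d\bV]}{2r_w}+\frac{\sin(\vartheta/2)}{\sqrt{r_w}}\big(d*d\bV+[\bj\wedge*d\bV]\big)=0 .
\]
Thus $\cU$ exists on the whole half-plane $\rho>0$, ergoregions included. Near the axis below $w$ we have $\Pi_-=O(\rho)$, so $\cL$ is bounded. Hence $\cU$ is continuous up to this part of the axis, including its turning points.

Near $w$ and at infinity a second gauge is needed. Where $f\ne0$, put
\[
\cU=\cU'{\sf g},\qquad {\sf g}=y^{\sH/2}e^{-\omega\sF},\qquad y=r_w+w-z .
\]
The transformed connection $\cL'={\sf g}\cL{\sf g}^{-1}-d{\sf g}\,{\sf g}^{-1}$ follows from
\begin{gather*}
e^{-\omega\sF}(j-d\ln\rho)e^{\omega\sF}=d\ln(\rho/f)\,\sH-d\omega\,\sF+f^2\rho^{-2}d\omega\,\sE,\\
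dV_\varphi+\omega dV_t=\rho f^{-1}\cN^{-1}\varepsilon*dV_t,\qquad d\ln y=2\Pi_-d\ln\rho,\qquad \Pi_-=-(\rho/y)*\Pi_+ .
\end{gather*}
The result is
\begin{align}
\cL'&=\Pi_+\big(dZ_+-\Theta\sE\big)+\Pi_-\big(\cN^{-1}d\cN-d\ln f\,\sH-f^{-1}(\cN^{-1}\varepsilon\,dZ)_-+f^{-2}\Theta\sF\big)\nonumber\\
&=\Pi_+\,\sn^{-1}d\sn+\Pi_-\,{\sf b}^{-1}d{\sf b},\label{laxE}
\end{align}
where
\be
\sn=\exp(Z_+-\chi\sE),\qquad \bar\sn=\exp\big(\chi\sF-(\varepsilon Z)_-\big),\qquad {\sf b}=\bar\sn f^{-\sH}\cN .
\ee
This is the linear system of Breitenlohner and Maison \cite{BM87} in a triangular gauge. The associated sigma-model matrix is
\be
\cM={\sf b}\,\sn^{-1}=\bar\sn\,f^{-\sH}\cN\,\sn^{-1}.
\ee

On an open rod of type (b), $\gamma$ has rank one and $\partial_t$ is not in its kernel, so $f\neq0$. The connection $\cL'$ is therefore bounded near $w$, and $\cU'$ is continuous there. At infinity $\cL'=O(r^{-2})$, so we may normalize $\cU'\to1$ in all directions. On a rod of type (b), Eq.~(\ref{laxE}) integrates to
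\be\label{C}
\cU'=C_n\sn\quad(z<w),\qquad \cU'=\tilde C_n{\sf b}\quad(z>w),
\ee
with constant matrices $C_n$, $\tilde C_n$, and $C_0=\tilde C_s=1$. If $w$ lies on rod $n$, continuity at $w$ gives $\cM(0,w)=\tilde C_n^{-1}C_n$.

It remains to pass from one rod to the next. Let $\sn_n=\sn(0,z_n)$ and $\sF_n=\sn_n\sF\sn_n^{-1}$. For $z<w$ put ${\sf D}(z)=\sn\,(2(w-z))^{\sH/2}$, and define the factor $\cR_n$ of a finite rod by
\[
(\cU{\sf D}^{-1})(z_{n+1})=(\cU{\sf D}^{-1})(z_n)\,\cR_n .
\]
On a rod of type (b), Eq.~(\ref{C}) gives $\cU{\sf D}^{-1}=C_n\exp\big(-\omega_n\sn\sF\sn^{-1}/2(w-z)\big)$. Hence
\be\label{Rb}
\cR_n=\exp\left(\frac{\omega_n\sF_n}{2(w-z_n)}\right)\exp\left(-\frac{\omega_n\sF_{n+1}}{2(w-z_{n+1})}\right).
\ee
We define $\cR_0$ and $\cR_s$ by the same formula, with the exponential belonging to the infinite end omitted.

The only other case is a rod with $\Omega_n=0$. There $Z$ and $\chi$ are constant, and (\ref{lam}) reduces (\ref{lax}) to
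\[
\cL=\frac{\sH-2\lambda_\varphi\sF}{2(w-z)}\,dz+\frac{(dV_\varphi)_-}{\sqrt{w-z}} .
\]
The solution is $\cU={\rm const}\cdot\exp(\sqrt2\,x_-+\xi\sF)\,(2(w-z))^{-\sH/2}$, with $x$ as in (\ref{Jhat}), $\xi(z_n)=0$ and $d\xi=-2\lambda_\varphi dz-2\langle x,dx\rangle$. At the upper end, $x=-2\Gamma_n$ and $\xi=8\hat J_n$. Therefore
\be\label{Ra}
\cR_n=\sn_n\,(w-z_n)^{\sH}\exp\big(2\hat J_n\sF-\sqrt2\,(\Gamma_n)_-\big)\,(w-z_{n+1})^{-\sH}\,\sn_n^{-1}.
\ee

Taking $w$ on the top rod, we arrive at the multiplicative mass formula
\be\label{product}
\boxed{\ \cM(0,w)=\cR_0(w)\,\cR_1(w)\cdots\cR_s(w),\qquad w>z_s .\ }
\ee
A strut has $\cR_n=1$. If no $\Omega_n$ vanishes, adjacent exponentials combine, and
\be\label{tprod}
\cM(0,w)=t_1\cdots t_s,\qquad t_n=\exp\left(-\frac{2N_n\sF_n}{w-z_n}\right).
\ee
For $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$ this is a product of the kind found in Ref.~\cite{Var}.

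In the same case the formula extends to every rod. Put ${\sf q}=\sH\gamma/\rho\in SL(2,\mathbb R)$. The connection for $\cU{\sf q}^{-1}$ is
\[
-\Pi_+\,\sH(j-d\ln\rho)^T\sH+\Pi_-\,\cN^{-1}d\cN+r_w^{-1/2}e^{\vartheta*/2}\,d\bV\rho\gamma^{-1}\sH .
\]
It is bounded near the axis above $w$, because $\Pi_+=O(\rho)$ there and $d\bV\rho\gamma^{-1}$ is bounded by (\ref{sd}). So $\cU{\sf q}^{-1}$ is continuous at the turning points above $w$. Since ${\sf g}{\sf q}^{-1}=f^{\sH}(y/\rho^2)^{\sH/2}e^{-\omega\sE}$, its value on rod $m$ is
\[
\tilde C_m\,\bar\sn\,\cN\,(2(z-w))^{-\sH/2}e^{-\omega_m\sE}.
\]
Continuity gives $\tilde C_{m-1}=\tilde C_m\bar t_m$, where $\bar t_m$ is $t_m$ with $\sF_m$ replaced by $\bar\sn_m\sE\bar\sn_m^{-1}$. Thus
\be\label{allrods}
\cM(0,w)=\bar t_{n+1}^{\,-1}\cdots\bar t_s^{\,-1}\,t_1\cdots t_n,\qquad z_n<w<z_{n+1}.
\ee
All the potentials on the axis, and on every horizon and string, are therefore determined by the finite set of data $(z_n,N_n,\chi_n,Z_n)$.

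\section{Linear versus quadratic formulas}

Write $\cM(0,w)=1+2\cC/w+\dots$, $\cR_n=1+2\cC_n/w+\dots$ and $\cN=1+2\sS/r+\dots$. From (\ref{inf}),
\be\label{Ctot}
\cC=M\sH-N(\sE+\sF)+\sS+\tfrac1{\sqrt2}\big((\varepsilon\Gamma)_+-\Gamma_-\big).
\ee
The first order of (\ref{product}) is $\cC=\sum\cC_n$. For a finite rod with $\Omega_n\ne0$ or $\Omega_n=0$ one has, respectively,
\be\label{Cn}
\cC_n=\tfrac14\omega_n(\sF_n-\sF_{n+1}),\qquad
\cC_n=\sn_n\big(\tfrac12L_n\sH-\tfrac1{\sqrt2}(\Gamma_n)_-\big)\sn_n^{-1}.
\ee
In both cases the $\sF$ component vanishes, and we can decompose
\[
\cC_n=\hat M_n\sH-\tilde N_n\sE+\sS_n+\tfrac1{\sqrt2}\big((\varepsilon\tilde\Gamma_n)_+-(\Gamma_n)_-\big),\qquad \sS_n\in\mathfrak g_4 .
\]
Here $\sS_n$ and $\tilde\Gamma_n$ are the rod's shares of the scalar charges and of $\Gamma$. The coefficient of $\sH$ is $\hat M_n=M_n-\frac12[A_\varphi B_t]_n$. The extra term cancels in the sum over all rods, so the $\sH$ component of $\cC=\sum\cC_n$ is the mass formula of Refs.~\cite{GCB,BCG}. The other components and the higher orders in $1/w$ give further relations.

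To square the charge matrices, note that $\sn_m^{-1}\sn_n=\exp(X_+-\chi_{mn}\sE)$ with $X=Z_n-Z_m$. The trace with $\sF$ selects the component along $\sE$. We have $e^{-\chi\,{\rm ad}\sE}\sF=\sF-\chi\sH-\chi^2\sE$ and $({\rm ad}X_+)^2\sH=0$. Therefore
\be\label{FF}
\Tr(\sF_m\sF_n)=-\chi_{mn}^2-\tfrac14I_4(Z_n-Z_m),\qquad I_4(X)\equiv-\tfrac16\Tr[X_+,X_-]^2 .
\ee
The polynomial $I_4$ is the quartic invariant of the model. In Einstein-Maxwell theory $I_4(\Gamma)=(Q^2+P^2)^2$.

Combining (\ref{Cn}), (\ref{FF}) and (\ref{incr}), we evaluate $\frac12\Tr\cC_n^2$ for each horizon and each finite Misner string:
\be\label{quadrod}
\boxed{\ \hat M_n^2+\tfrac12\Tr\sS_n^2-\Gamma_n\cdot\tilde\Gamma_n=\left(\frac{\varkappa_n\cA_n}{4\pi}+2\Omega_n\hat J_n\right)^2+\Omega_n^2\,I_4(\Gamma_n).\ }
\ee
For $\Omega_n=0$ this follows directly from the second expression in (\ref{Cn}). Like (\ref{smarr}), it holds for each constituent separately, whatever its neighbours are.

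For the whole system, when no $\Omega_n$ vanishes, $\cC=-\sum N_n\sF_n$. Then (\ref{Ctot}) and (\ref{FF}) give
\be\label{quadtot}
\boxed{\ M^2+N^2+\tfrac12\cG_{AB}\Sigma^A\Sigma^B-|\Gamma|^2=-\sum_{m<n}N_mN_n\left(\chi_{mn}^2+\tfrac14I_4(Z_n-Z_m)\right).\ }
\ee
The left-hand side is the combination that equals $(\varkappa\cA/4\pi)^2$ for a single non-rotating horizon \cite{Heusler,BM98}.

\section{EMDA black holes with strings}

In EMDA theory both $\mathbb R^2$ and $\mathbb V$ are two-dimensional. The algebra $\mathfrak{sp}(4,\mathbb R)$, known for this theory from Ref.~\cite{GK95}, acts on their direct sum by
\[
h_2+h_4+{\bf X}\mapsto\begin{pmatrix}h_2&{\rm adj}\,{\bf X}\\ {\bf X}&h_4\end{pmatrix},
\]
where adj is the adjugate of a $2\times2$ matrix. With $\Tr$ the ordinary trace, (\ref{Tr}) is immediate. The matrix $[X_+,X_-]=-2XX^T\varepsilon$ is nilpotent, so $I_4=0$. Let
\[
\sJ=\diag(\varepsilon,-\varepsilon),\qquad \eta=\diag(1,1,-1,-1),\qquad \sI=\eta\sJ,\qquad \{\psi,\psi'\}=\psi^T\sJ\psi' .
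\]
Then $\sJ$ is the invariant symplectic form, and $\sI^2=-1$.

We assume from here on that no $\Omega_n$ vanishes. Each turning point carries the vector $\psi_n=(1,-\chi_n,v_n,u_n)^T$, the first column of $\sn_n$, and
\be
\sF_n=\psi_n\psi_n^T\sJ,\qquad t_n=1-\frac{2N_n\,\psi_n\psi_n^T\sJ}{w-z_n},\qquad \{\psi_m,\psi_n\}=-\chi_{mn}.
\ee
Define the dilaton and axion charges by $\phi\sim D/r$ and $\kappa\sim2A/r$. The ten components of $\cC=-\sum N_n\sF_n$ are
\be
\begin{gathered}
M=\sum N_n\chi_n,\qquad N=\sum N_n=-\sum N_n\chi_n^2,\qquad D=\sum N_nu_nv_n,\\
A=\sum N_nu_n^2=-\sum N_nv_n^2,\qquad \Gamma=\sqrt2\sum N_nZ_n=\sqrt2\,\varepsilon\sum N_n\chi_nZ_n .
\end{gathered}
\ee
So the scalar charges, which are absent from (\ref{smarr}), are also fixed by the rods.

We now compute the surface gravities and forces. From $Z_+^T=-(\varepsilon Z)_-$ we have $\bar\sn=\eta(\sn^{-1})^T\eta$. It follows that $\bar t_m=\eta t_m^T\eta$ and $\bar t_m^{\,-1}=\sI t_m\sI^{-1}$. On rod $n$, Eq.~(\ref{allrods}) becomes
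\[
\cM=\sI\,t_{n+1}\cdots t_s\,\sI^{-1}\,t_1\cdots t_n .
\]
On the other hand, the second column of $\cM$ is $-f^{-1}\sI\,(1,-\chi,v,u)^T$. Compare the poles of the two expressions for this column as $w$ decreases to $z_n$. If $f'$ is the derivative of $f$ along the upper rod at $z_n$, the residues give
\[
t_{n+1}\cdots t_s\,\sI\,t_1\cdots t_{n-1}\big|_{w=z_n}\psi_n=-\frac{\psi_n}{2N_nf'} .
\]

The right-hand side is fixed by the local form (\ref{corner}). In normalization (b), $\partial_t=(\ell_{n-1}-\ell_n)/4N_n$. At the turning point we therefore have
\[
f'=-\frac{h_1}{8N_n^2},\qquad h_1h_2=-16N_n^2,\qquad e^{-2k_{n-1}}=\frac{|h_1|}{h_0},\qquad e^{-2k_n}=\frac{|h_2|}{h_0}.
\]
These give $-1/(2N_nf')=4N_n/h_1$ and $|h_1|=4|N_n|e^{k_n-k_{n-1}}$. We conclude that, for $n=1,\dots,s$,
\be\label{eigen}
\boxed{\ t_{n+1}\cdots t_s\,\sI\,t_1\cdots t_{n-1}\big|_{w=z_n}\,\psi_n=\Lambda_n\psi_n,\qquad \Lambda_n=\pm\,{\rm sign}(N_n)\,e^{k_{n-1}-k_n}.\ }
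\ee
The upper sign applies when rod $n-1$ is spacelike, and the lower sign when it is a horizon. The requirement that $\psi_n$ be an eigenvector constrains the turning-point data. Since $k_0=0$, the eigenvalues give $e^{-k_n}=|\Lambda_1\cdots\Lambda_n|$, and hence every surface gravity, area and strut force.

As a check, take one black hole with arbitrary NUT and magnetic charges, so that $s=2$. With $L=z_2-z_1$, Eqs.~(\ref{eigen}) read
\[
\sI\psi_1=\Lambda_1\Big(\psi_1-\frac{2N_2\chi_{12}}L\psi_2\Big),\qquad
\sI\Big(\psi_2+\frac{2N_1\chi_{12}}L\psi_1\Big)=\Lambda_2\psi_2 .
\]
Since $\sI$ has no real eigenvector, $\psi_1$ and $\psi_2$ span an invariant plane. On it $\sI$ has determinant one and trace zero. These two conditions give $\Lambda_1\Lambda_2=1$ and $-N_1N_2\chi_{12}^2=\frac14L^2(1+e^{2k_1})$. Then (\ref{quadtot}) becomes
\be
M^2+N^2+D^2+A^2-Q^2-P^2=(\varkappa^2+\Omega^2)\,(\cA/4\pi)^2 .
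\ee
This is the known relation \cite{CC} satisfied by the rotating dyon with NUT \cite{GK94}, obtained here without using that solution.

\section{EMDA rotating dihole}

Consider two horizons joined by a strut, so that $s=4$ and $\omega_0=\omega_2=\omega_4=0$. Assume invariance under $(z,\varphi)\to(-z,-\varphi)$ combined with charge conjugation. The black holes then have opposite charges and opposite spins. Static dilatonic diholes \cite{ET} and rotating Einstein-Maxwell diholes \cite{CM} are known explicitly. We know of no explicit rotating solution of this kind in EMDA theory.

Let $\Omega\neq0$, $\varkappa$, $\cA$, $\hat J$ and $\Gamma$ refer to the lower horizon. Let $M=2m$ be the total mass, and $R$ the coordinate distance between the centers of the horizon rods. With $\sigma=\varkappa\cA/4\pi$,
\begin{gather*}
z_1=-z_4=-\tfrac12R-\sigma,\qquad z_2=-z_3=-\tfrac12R+\sigma,\\
-N_1=N_2=N_3=-N_4=\frac1{4\Omega},\qquad \psi_4=\eta\psi_1,\qquad \psi_3=\eta\psi_2 .
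\end{gather*}
Introduce
\[
\hat m=\sigma+2\Omega\hat J,\qquad m_e=m-\hat m,\qquad \alpha=\frac{\hat m}\sigma,\qquad \beta=\frac{2(m+m_e)}R .
\]
For $P=0$ and $A_\varphi=0$ on the axis, $\hat J=J$ and $m_e=\Phi Q$. Equations (\ref{incr}) and (\ref{firstinv}) give
\[
\chi_2-\chi_1=4\Omega m,\qquad \langle Z_1,Z_2\rangle=-4\Omega m_e .
\]
Hence
\begin{gather*}
\{\psi_1,\psi_2\}=\{\psi_4,\psi_3\}=-4\Omega\hat m,\qquad
\{\psi_1,\psi_3\}=\{\psi_4,\psi_2\}=-4\Omega(m+m_e),\\
\{\psi_1,\psi_4\}=\{\psi_2,\psi_3\}=0 .
\end{gather*}
Applying the factors one at a time, we find
\begin{align*}
t_4^{-1}t_3^{-1}t_2^{-1}\big|_{z_1}\psi_1&=\psi_1-\alpha\psi_2-\beta\psi_3+\alpha\beta\psi_4,\\
t_4^{-1}t_3^{-1}\big|_{z_2}\psi_2&=\psi_2-\beta\psi_4,\qquad
t_1\big|_{z_2}\psi_2=\psi_2-\alpha\psi_1\equiv\psi' .
\end{align*}
The first two equations (\ref{eigen}) become
\be\label{dih}
\sI\psi_1=\Lambda_1\big[(1-\alpha^2)\psi_1-(\alpha+\beta\eta)\psi'\big],\qquad
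\sI\psi'=\Lambda_2\big[\psi'+(\alpha-\beta\eta)\psi_1\big],
\ee
with $\Lambda_1=-\varkappa/\Omega$ and $\Lambda_1\Lambda_2=e^{-k_2}$.

In the block $\eta=1$ the projection of $\psi_1$ is nonzero, and it is not an eigenvector of $\sI$. So the projections of $\psi_1$ and $\psi'$ form a basis, and in particular $m\ne0$. The trace and determinant of $\sI$ in this block give
\be\label{trdet}
\Lambda_2=(\alpha^2-1)\Lambda_1,\qquad e^{k_2}=1-\beta^2 .
\ee
Using the first of these, we can combine Eqs.~(\ref{dih}) into
\be\label{comb}
\sI(\psi_2-\psi_1)=\Lambda_1(\alpha-1)(1-\beta\eta)(\psi_1+\psi_2).
\ee
The first component of (\ref{comb}) is $-4\Omega m=2\Lambda_1(\alpha-1)(1-\beta)$. Its lower block, paired symplectically with $Z_2-Z_1=2\sqrt2\,\Omega\Gamma$, is $-8\Omega^2|\Gamma|^2=8\Omega m_e\Lambda_1(\alpha-1)(1+\beta)$. These two relations give
\be\label{Om}
\Omega=\frac{4\pi\hat J(1-\beta)}{m\cA},\qquad m_e=\frac{Q^2+P^2}{2m}\,\frac{1-\beta}{1+\beta}.
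\ee

Thus $m_e$ is zero or has the sign of $m$, so $\beta\neq0$. By (\ref{trdet}), the force is
\be\label{force}
\boxed{\ {\cal F}=\frac{\beta^2}{4(1-\beta^2)}=\frac{(m+m_e)^2}{R^2-4(m+m_e)^2}>0 .\ }
\ee
No choice of spin or charge can remove the strut.

The two equations (\ref{trdet}) also imply $(\hat m^2-\sigma^2)(1-\beta^2)=(\Omega\cA/4\pi)^2$. With (\ref{Om}) and $\hat m-\sigma=2\Omega\hat J$, this yields
\be\label{pm}
\hat m+\sigma=\frac{\cA}{8\pi m(1+\beta)},\qquad \hat m-\sigma=\frac{8\pi\hat J^2(1-\beta)}{m\cA}.
\ee
Substituting in $m=\hat m+m_e$, and taking $m>0$, we obtain the Christodoulou-Ruffini formula of the dihole:
\be\label{CRd}
\boxed{\ m^2=\frac{\cA}{16\pi(1+\beta)}+\frac{4\pi\hat J^2(1-\beta)}{\cA}+\frac{Q^2+P^2}2\,\frac{1-\beta}{1+\beta},\qquad \beta=\sqrt{\frac{4{\cal F}}{1+4{\cal F}}}\ .\ }
\ee

Several checks are available. As $\beta\to0$, Eq.~(\ref{CRd}) becomes the mass formula of Sen's black hole \cite{Sen}. At large distance,
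\[
R^2{\cal F}\to m^2+|\Gamma|^2+\left(\frac{|\Gamma|^2}{2m}\right)^2,
\]
which is the sum of the gravitational, electromagnetic and scalar attractions. For $\Gamma=0$, Eq.~(\ref{force}) is Varzugin's vacuum force $m^2/(R^2-4m^2)$ \cite{Var}.

Finally, the first law was not used to derive (\ref{CRd}), so the two results test each other. For $P=0$, differentiating (\ref{CRd}) and using (\ref{Om}) and (\ref{pm}) gives
\[
\frac{\partial m}{\partial\cA}=\frac{\varkappa}{8\pi},\qquad
\frac{\partial m}{\partial J}=\Omega,\qquad
\frac{\partial m}{\partial Q}=\Phi,\qquad
\frac{\partial(2m)}{\partial\beta}=-\frac{\hat m+2m_e-\beta\sigma}{1-\beta^2}=\frac{R-2\sigma}4\,\frac{\partial k_2}{\partial\beta}.
\]
Since the strut has length $R-2\sigma$, this is exactly (\ref{first}).

\section{Conclusion}

The rod Smarr formulas come from an Abelian Gauss law. We have shown that two other conservation laws can be evaluated on the same rods. The closed form $\Upsilon$ gives the first law in all theories (\ref{action}), with struts, Dirac strings and Misner strings included. The flat connection $\cL$ gives, in symmetric models, a product formula whose leading term contains the Smarr sum. It determines the scalar charges and the potentials on the whole axis, and implies quadratic formulas for each constituent and for the system. In EMDA theory it reduces the computation of areas and forces to algebra, which we have carried out for the counter-rotating dihole.

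These results assume the smoothness conditions (i)--(iii). Degenerate horizons, which are covered in Ref.~\cite{HKWX} for electric Einstein-Maxwell systems, are not treated. Equations (\ref{eigen}) are necessary conditions, and we have not shown that their solutions always correspond to spacetimes regular off the axis. In particular, (\ref{force}) and (\ref{CRd}) hold for every regular dihole with the stated symmetry, but the existence of the charged rotating family is not proved here.

\end{document}
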